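\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Degree-constrained $2$-partitions one below Stiebitz's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(k_1,k_2)$-partition of a graph splits its vertex set into two non-empty parts that induce subgraphs of minimum degree at least $k_1$ and $k_2$. By a theorem of Stiebitz, minimum degree $k_1+k_2+1$ guarantees such a partition. We prove that, for all but finitely many pairs $2\le k_1\le k_2$, deciding its existence is \NP-complete for graphs of minimum degree $k_1+k_2$. This gives the best possible degree in a theorem of Bang-Jensen and Bessy, and proves their threshold conjecture for all but finitely many pairs. We also show that, for every sufficiently large $d$, infinitely many $d$-regular graphs have no internal partition. This answers a question of DeVos in the negative.

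\medskip
\noindent{\bf Keywords:} \NP-complete, 2-partition, minimum degree, internal partition, regular graph.
\end{abstract}

\section{Introduction}

By a \textbf{$2$-partition} of a graph $G$ we mean a pair $(A,B)$ of disjoint non-empty sets with union $V(G)$. It is a \textbf{$(k_1,k_2)$-partition} if $\delta(G[A])\ge k_1$ and $\delta(G[B])\ge k_2$. In \cite{BB} this is called a $(\delta\ge k_1,\delta\ge k_2)$-partition. A 2-partition is \textbf{internal} (or friendly, or satisfactory) if no vertex has more neighbours on the other side than on its own. In a $d$-regular graph the internal partitions are the $(\lceil d/2\rceil,\lceil d/2\rceil)$-partitions.

Thomassen \cite{Th} showed that a large minimum degree forces a $(k_1,k_2)$-partition, and Stiebitz found the exact bound.

\begin{theorem}\cite{St}\label{stiebitz}
Every graph of minimum degree at least $k_1+k_2+1$ has a $(k_1,k_2)$-partition.
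\end{theorem}

The partition can be found in polynomial time \cite{BTV07}. The bound drops to $k_1+k_2$ for triangle-free graphs \cite{Ka} and, when $k_1,k_2\ge2$, to $k_1+k_2-1$ for graphs without 4-cycles \cite{MY}. For unrestricted graphs, deciding the existence of an internal partition is \NP-complete \cite{BTV06}, and Bang-Jensen and Bessy proved the following dichotomy.

\begin{theorem}\cite{BB}\label{bb}
For positive integers $k_1,k_2$, the $(k_1,k_2)$-partition problem is polynomial if $k_1+k_2\le3$ and \NP-complete otherwise.
\end{theorem}

They conjectured that hardness stops at a threshold $g(k_1,k_2)$: the problem should be \NP-complete when the minimum degree is below $g(k_1,k_2)$ and polynomial from that value on. They proved that $g(1,k)=k$ for $k\ge3$ and that $g(2,2)=3$. They also proved hardness at minimum degree $k+1$ for the pairs $(k,k)$, $k\ge3$, and $(k,k+1)$, $k\ge2$. The strongest later hardness result that we know is due to Gomes and Sau. It extends a theorem of Chv\'atal \cite{Ch} on matching cuts.

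\begin{theorem}\cite{GS}\label{gs}
For every $k\ge3$, the $(k,k)$-partition problem is \NP-complete for $(2k-2)$-regular graphs.
\end{theorem}

Gomes and Sau point out that an improvement would conflict with a well-known conjecture, posed as a question by DeVos \cite{DV}: for each $d$, all but finitely many $d$-regular graphs have an internal partition. This has been proved for $d\in\{3,4\}$ by Shafique and Dutton \cite{SD}, for $d=6$ by Ban and Linial \cite{BL}, and recently for $d\in\{5,8\}$ by Lin and Zeng \cite{LZ}.

Our main result is that, apart from finitely many pairs, the hardness in Theorem \ref{bb} persists all the way up to the bound of Theorem \ref{stiebitz} whenever $k_1,k_2\ge2$.

\begin{theorem}\label{main}
There is a constant $k_0$ such that the following holds for all $2\le k_1\le k_2$.
\begin{itemize}
\item[(i)] If $k_2\ge3k_1+3$, the $(k_1,k_2)$-partition problem is \NP-complete for graphs of minimum degree $k_1+k_2$.
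\item[(ii)] If $k_0\le k_2\le3k_1+2$, it is \NP-complete even for $(k_1+k_2)$-regular graphs.
\end{itemize}
In both cases $g(k_1,k_2)=k_1+k_2+1$.
\end{theorem}

Together with $g(1,k)=k$, this proves the conjecture of Bang-Jensen and Bessy for all but finitely many pairs. The construction for $k_1=k_2$ also disproves the conjecture on internal partitions, with no complexity assumption.

\begin{theorem}\label{internal}
For every sufficiently large $d$ there are infinitely many $d$-regular graphs with no internal partition. Moreover, it is \NP-complete to decide whether a $d$-regular graph has an internal partition.
\end{theorem}

Section 2 collects the tools. Theorem \ref{main} is proved in Section 3, and Theorem \ref{internal} in Section 4. Our constant $k_0$ is very large, and we do not settle the small pairs outside (i). In particular the pair $(2,3)$, singled out in \cite{BB}, is not covered. The following question also remains.

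\begin{problem}
What is the least $d$ for which infinitely many $d$-regular graphs have no internal partition?
\end{problem}

\section{Notation and preliminary results}

Graphs are finite and simple. We write $N[v]$ for the closed neighbourhood of $v$ and $[n]$ for $\{1,\dots,n\}$. To \textbf{join} two sets is to add all edges between them. A term $\pm r$ stands for a number of absolute value at most $r$. We denote by $J$ an all-one matrix and by $\|\cdot\|$ the spectral norm. In the proofs we write $a,b$ for $k_1,k_2$. All our problems are clearly in \NP.

\subsection{Twins and regular supergraphs}

The first lemma is due to Stiebitz \cite{St}.

\begin{lemma}\label{extend}
Let $\delta(G)\ge a+b-1$. If there are disjoint non-empty sets $A_0,B_0$ with $\delta(G[A_0])\ge a$ and $\delta(G[B_0])\ge b$, then $G$ has an $(a,b)$-partition.
\end{lemma}

\pf Take a maximal set $A\supseteq A_0$ that avoids $B_0$ and satisfies $\delta(G[A])\ge a$. A vertex outside $A\cup B_0$ has at most $a-1$ neighbours in $A$, and so at least $b$ outside $A$. \qed

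Two vertices are \textbf{twins} if they have the same closed neighbourhood.

\begin{lemma}\label{twins}
Let $(A,B)$ be an $(a,b)$-partition, and let $u\in A$ and $v\in B$ have degree at most $a+b$. Then $u$ and $v$ are not twins. If $N[u]\setminus N[v]=\{u'\}$ and $N[v]\setminus N[u]=\{v'\}$, then $u'\in A$ and $v'\in B$.
\end{lemma}

\pf Both statements follow from $|N[u]\cap A|\ge a+1>|N[v]\cap A|$. \qed

The next lemma is a standard switching argument.

\begin{lemma}\label{fill}
Let $G$ have maximum degree at most $d$, with $d|V(G)|$ even. Suppose that the set $U$ of vertices of degree less than $d$ has size at least $10d^2$. Then $G$ can be made $d$-regular in polynomial time by adding edges inside $U$.
\end{lemma}

\pf Add edges between non-adjacent vertices of degree less than $d$ for as long as possible. At most $d$ deficient vertices remain, so more than $2d(d+1)$ new edges are present. The total deficiency is even. While it is positive, take deficient vertices $u,v$, allowing $u=v$ if this vertex misses at least two edges. Some new edge $xy$ has both ends outside $N[u]\cup N[v]$. Replace it by $ux$ and $vy$. \qed

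\subsection{Expanders and links}

\begin{lemma}\label{expander}
For every $\lambda>0$ there is an integer $\Delta$ with the following property. For every $n$ one can compute, in time polynomial in $n$, permutations $\pi_1,\dots,\pi_\Delta$ of $[n]$ such that the average $M$ of their permutation matrices satisfies $\|M-J/n\|\le\lambda$.
\end{lemma}

\pf By \cite[Theorem 1.3]{Al}, for every large $n$ one can construct in polynomial time a 4-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $3.5$. By K\"onig's theorem its adjacency matrix is a sum of four permutation matrices. For the finitely many other $n$, take the cyclic shift, its inverse and twice the identity. Now take all products of a sufficiently large fixed length. \qed

A \textbf{link of weight $w$ and error $\eta d$} between disjoint sets $U,V$ is a bipartite graph with the following properties. The vertices of $U$ have degree $w/|U|\pm\eta d$, those of $V$ have degree $w/|V|\pm\eta d$, and the biadjacency matrix $F$ satisfies $\|F-\frac{w}{|U||V|}J\|\le\eta d$. The last condition gives the usual expander mixing estimate: if $f:V\to\mathbb R$ has mean $\bar f$, then
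\begin{equation}\label{mix}
\sum_{u\in U}\Big((Ff)(u)-\frac{w}{|U|}\bar f\Big)^2\le\eta^2d^2\sum_{v\in V}f(v)^2.
\end{equation}
The same holds with $U$ and $V$ exchanged.

\begin{lemma}\label{link}
Fix $\eta>0$ and then a sufficiently large $d$. Given disjoint sets $U,V$ with $\max(|U|,|V|)\ge d$ and a rational $0\le w\le d\min(|U|,|V|)$, one can construct a link of weight $w$ and error $\eta d$ between them in polynomial time.
\end{lemma}

\pf Assume $|U|\le|V|$ and put
\[
n=\lfloor|V|/d\rfloor,\qquad s=\lceil|U|/n\rceil,\qquad s'=\lceil|V|/n\rceil,\qquad p=\frac{nw}{|U||V|}.
\]
Then $s,s'\le2d$ and $p\le1$. Let $\Pi_1,\dots,\Pi_\Delta$ be the permutation matrices of Lemma \ref{expander} for $\lambda=\eta/4$.

Independently give each entry of an $s\times s'$ array at most one colour, using each $r\in[\Delta]$ with probability $p/\Delta$. Let $F_r$ be the indicator matrix of colour $r$, and let $E_r=F_r-\frac p\Delta J$. The expected trace of $(E_rE_r^T)^2$ is $O(d^3)$. By the inequalities of Markov and Hoeffding, there is a colouring in which all these traces are at most $d^{16/5}$ and all row and column sums of each $E_r$ are $\pm d^{4/5}$. In particular $\|E_r\|\le d^{4/5}$. As $d$ is fixed, we can find such a colouring by exhaustive search.

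The matrix $F=\sum_r\Pi_r\otimes F_r$ has entries $0$ and $1$, and
\[
\Big\|F-\frac pnJ\Big\|\le2\lambda d+\Delta d^{4/5}\le\eta d.
\]
Its row sums are $ps'\pm\Delta d^{4/5}$ and its column sums are $ps\pm\Delta d^{4/5}$. Delete at most one row from each of the $n$ groups of rows, and likewise for columns, to obtain a $|U|\times|V|$ matrix. This preserves the norm bound and changes each remaining sum by at most $\Delta$. \qed

\section{Proof of Theorem \ref{main}}

We prove (i) directly. For (ii) we first treat a family of pairs with $k_1<k_2$ and one pair with $k_1=k_2$. A blow-up then gives all the remaining large pairs.

\subsection{The case $k_2\ge3k_1+3$}

\begin{theorem}\label{far}
For $a\ge2$ and $b\ge3a+3$, the $(a,b)$-partition problem is \NP-complete for graphs of minimum degree $a+b$.
\end{theorem}

\pf Let $\F$ be a 3-SAT formula with $m$ clauses. By repeating clauses we may assume that $m$ is even and $m>a$. Fix a connected $a$-regular graph $H$ on the clauses. Let $I$ be the graph on the $3m$ occurrences of literals in which two occurrences are adjacent when their clauses are adjacent in $H$. Thus $I$ is $3a$-regular.

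Two occurrences \emph{clash} if they are in the same clause or are complementary. List the $(a+1)$-subsets of $V(I)$ that contain two clashing occurrences as $S_1,\dots,S_n$, each set appearing $a+b$ times. Obtain $G$ from $I$ as follows.
\begin{itemize}
\item Add disjoint cliques $Q_1,\dots,Q_n$ of size $a+1$ and an independent set $U$ of size $b-3a-3$.
\item Join each $Q_i$ to $Q_{i+1}\cup S_i\cup U$, with indices modulo $n$.
\end{itemize}
Each $Q_i$ consists of twins of degree $a+b$. Every other vertex has at least $a+b$ neighbours in the cliques $Q_i$.

If $\F$ is satisfiable, let $A$ contain one true occurrence from each clause. Then $G[A]$ is $a$-regular and $A$ contains no $S_i$. Hence $A$ and its complement form an $(a,b)$-partition.

Conversely, let $(A,B)$ be an $(a,b)$-partition. By Lemma \ref{twins}, no $Q_i$ is split. If some $Q_i$ is in $A$, then so is $Q_{i+1}$, and hence so are all the cliques. The remaining graph has maximum degree $3a<b$, a contradiction. So all $Q_i$ are in $B$. It follows that $A\subseteq V(I)$ and that $A$ contains no $S_i$. Since $|A|\ge a+1$, no two members of $A$ clash. As $H$ is connected and $a$-regular, the condition $\delta(G[A])\ge a$ now forces $A$ to meet every clause. Thus $\F$ is satisfiable. \qed

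\subsection{A family of cases with $k_1<k_2$}

As in the ring graphs of \cite{BB}, the choices in the next reduction are arranged in a circle.

\begin{theorem}\label{odd}
Let $5\le\alpha<k$ be integers, $a=2\alpha-1$ and $b=4k+2-a$. The $(a,b)$-partition problem is \NP-complete for $(a+b)$-regular graphs.
\end{theorem}

\pf Our graph consists of \textbf{pairs}, each formed by two twins, and of pairwise non-adjacent vertices called \textbf{singles}. Every single is joined to $2k+1$ pairs. A pair that is joined to $j$ other pairs has $4k+1-2j$ \textbf{slots}, each of which is filled by joining a different single to the pair. Such a graph is $(4k+2)$-regular. In an $(a,b)$-partition $(A,B)$ no pair is split, by Lemma \ref{twins}. Hence:
\begin{itemize}
\item a single is in $A$ if and only if at least $\alpha$ of its pairs are in $A$;
\item a pair is in $A$ if and only if its closed neighbourhood has at least $2\alpha$ vertices in $A$.
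\end{itemize}

A \textbf{wire} is a sequence of more than $2k$ pairs, in which two pairs are joined when their positions differ by at most $k$. The first $k$ pairs form its \emph{head} and the last $k$ its \emph{tail}. The other pairs are \emph{inner} and have one slot each. The $i$th pair of the head has $2(k-i)+3$ slots, so the head has $h=k^2+2k$ slots in total. The same holds for the tail. Wires have three properties.
\begin{itemize}
\item[(W1)] \emph{If $\alpha$ out of $k+1$ consecutive pairs are in $A$, the whole wire is in $A$.} These $k+1$ pairs form a clique, so they are all in $A$, and the other pairs follow one at a time.
\item[(W2)] \emph{If all singles at the head, or all singles at the tail, are in $A$, the whole wire is in $A$.} By induction, the $i$th pair from that end, $i\le k$, has at least $2(i-1)+2(k-i)+3>2\alpha$ neighbours in $A$. Now apply (W1).
\item[(W3)] \emph{Suppose that the wire is not contained in $A$ and that all singles at its head are in $B$. Then its head and inner pairs are in $B$. If all singles at its tail are also in $B$, the whole wire is in $B$.} Otherwise the first pair in $A$ has at most one single in $A$. Then $\alpha$ pairs among itself and its at most $k$ later neighbours are in $A$, contrary to (W1).
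\end{itemize}
To \textbf{anchor} a single on a wire is to join it to private inner pairs of that wire until it has $2k+1$ pairs in total. Each wire receives exactly as many inner pairs as are needed for this purpose. A \textbf{relay} from a wire is a new single that fills one given slot and is then anchored on that wire.

Let $\F$ be a 3-SAT formula with at least two clauses. A \emph{conflict} consists of an occurrence $o$ of a variable and an occurrence $o'$ of its negation. Take wires $W_0,\dots,W_M$, where $W_{h+1},\dots,W_M$ correspond to the conflicts. Add the following.
\begin{itemize}
\item For $i\in[M]$, fill the head slots of $W_i$ with relays from $W_{i-1}$. Fill the tail slots of $W_0$ with relays from $W_M$.
\item For $i\in[h]$, add a clique $Z_i$ of $k$ pairs. Add a single $s_i$ that is joined to $Z_i\cup Z_{i+1}$ (indices modulo $h$) and fills the $i$th head slot of $W_0$.
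\item For $i\in[h]$, join a set $S_i$ of $2k+1$ new singles to $Z_i$. Use them to fill the tail slots of $W_i$, which is possible because no tail pair has more than $2k+1$ slots. Anchor them on $W_i$.
\item For each occurrence $o$, take a set $R_o$ of pairs joined according to a 3-connected $(\alpha-1)$-regular graph from which one edge $u_ov_o$ has been deleted. We use a Harary graph whose order is large enough for the next step; polynomial order suffices. Join $v_o$ to $u_{o'}$ whenever $o'$ lies in the clause that cyclically follows the clause of $o$.
\item For each conflict $(o,o')$, fill each tail slot of its wire with a new single, called a \emph{checker}. Join this checker to $\alpha-1$ pairs of $R_o$ and one pair of $R_{o'}$, and anchor it on $W_0$. No pair of any set $R_o$ is given two checkers.
\item Fill the remaining slots of the sets $R_o$ with relays from $W_0$.
\end{itemize}

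Suppose that $\F$ is satisfiable. Choose one true occurrence in each clause, and let $A$ be the union of the corresponding sets $R_o$. Then $A$ induces an $a$-regular graph, and every other vertex has at most $2\alpha-2$ neighbours in $A$. This gives an $(a,b)$-partition.

Conversely, let $(A,B)$ be an $(a,b)$-partition. Suppose that some wire is contained in $A$. Then the relays from it are in $A$, and repeated use of (W2) puts every wire in $A$. Next all relays, checkers and sets $S_i$ are in $A$, then all $Z_i$, and then all $s_i$. A pair of $R_o$ has at least $4k-1-2\alpha\ge2\alpha$ singles, so it is in $A$ too. Thus $B=\emptyset$, a contradiction.

So no wire is contained in $A$. Each $Z_i$ consists of twins. If $Z_i\subseteq A$, then $S_i\subseteq A$, contrary to (W2). Hence all $Z_i$, and so all $s_i$, are in $B$. Applying (W3) to $W_0,W_1,\dots$ in turn shows that all heads, inner pairs and relays are in $B$. A single of $S_i$ in $A$ would need $\alpha$ tail pairs of $W_i$ in $A$, contrary to (W1). So the only singles that can be in $A$ are checkers. If $A$ met no set $R_o$, the checkers would be in $B$, and (W3) would give $A=\emptyset$. Hence $A$ meets some $R_o$.

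A pair of $R_o\cap A$ has at most one single in $A$, so it is joined to at least $\alpha-1\ge4$ pairs of $A$. For a pair other than $u_o,v_o$, these are all its neighbouring pairs. For $u_o$ or $v_o$, they include a pair of $R_o-\{u_o,v_o\}$. By 3-connectivity, $R_o\subseteq A$. Then $v_o$ needs a neighbour in $A$ from the next clause. Going round the circle, every clause has an occurrence $o$ with $R_o\subseteq A$. No two such occurrences form a conflict, since otherwise its checkers would be in $A$, contrary to (W2). So $\F$ is satisfiable. \qed

\subsection{The case $k_1=k_2$}

Here we use $\le3$-SAT(3), in which each clause has two or three literals and each variable occurs at most three times. This problem is \NP-complete \cite{To}; a proof is also given in \cite{BB}.

\begin{theorem}\label{equal}
There are an even integer $d\ge6$ and a polynomial algorithm that transforms an instance $\F$ of $\le3$-SAT(3) into a $d$-regular graph $G$, with more vertices than $\F$ has clauses, such that $G$ has an internal partition if and only if $\F$ is satisfiable.
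\end{theorem}

The idea is to use chains of gadgets whose sizes decrease geometrically. A slight imbalance between $A$ and $B$ at one level is amplified by the next levels. A level lying almost entirely on one side then pulls the preceding level to that side. In this way an internal partition has to be balanced all along the main chain, down to a last level of bounded size. There twins allow an exact test.

\medskip
\pf We choose, in this order, a large even integer $K$, a small rational $\eps>0$, the number $\Delta$ of Lemma \ref{expander} for $\lambda=\eps$, and a large even integer $d$. Put
\[
\xi=1/1000,\qquad \tau=K^{-2},\qquad d'=(1-\eps)d.
\]
All links have error $\eps^2d$. Constants in $O(1/K)$ are absolute, and constants in $O(\eps)$ depend only on $K$. Let $\F$ have $m$ clauses and $m'$ variables. Let $N$ be the least even integer that exceeds a sufficiently large constant and satisfies $K^{N/2}\ge2m+4m'+4$. The graph will have order $O(K^Nd)$, which is polynomial in the size of $\F$.

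\paragraph{Cells.}
A \textbf{cell} with parameters $n,\mu,\nu$ has four vertex sets $X,X',Y,L$, called \textbf{classes}. It also has three families of $n$ disjoint cliques, called \textbf{blocks}, each of size $s=d+1-(1+\nu)\mu\Delta^2$.

Each $(z,r,r')\in[n]\times[\Delta]^2$ defines a \textbf{triple}: block $z$ of the first family, block $\pi_r(z)$ of the second, and block $\pi_{r'}\pi_r(z)$ of the third. Each triple has $\mu$ private vertices in $X$ and $\nu\mu$ private vertices in $X'$, all joined to its three blocks. There are no other vertices in $X\cup X'$. Thus every block consists of twins of degree $d$.

Put $\omega=s|X|$ and $|L|=\lceil(8+2\xi)\omega/d'\rceil$. Add links from $L$ to $X'$, $Y$ and $X$, of weights $4\omega$, $(4+\xi)\omega$ and $\xi\omega$ respectively. The set $P=X\cup Y$ is the \textbf{port} of the cell.

\paragraph{Chains.}
The \textbf{main chain} has levels $1,\dots,N+2$. There are also two \textbf{side chains}, each with levels $2,\dots,N+2$. Subscripts indicate levels, the chain being clear from the context.
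\begin{itemize}
\item Level $i\le N$ is a cell with $n=K^{N+1-i}/2$, $\nu_i=1/100$ and $|Y_i|=|X_i|$. Here $\mu$ is the multiple of $100$ that brings the block size closest to $d/(10K)$. We denote this block size by $t$.
\item Level $N+1$ is just a port. Its classes $X_{N+1}$ and $Y_{N+1}$ have sizes $d/2-2t$ and $d/2-2t-1$, and we place a $2\lfloor t/2\rfloor$-regular graph on each of them.
\item Level $N+2$ is a clique, called the \textbf{root}, joined to $P_{N+1}$. In a side chain it has $4t+2$ vertices. In the main chain it consists of sets $R_1,R_2,R_3$ of sizes $2t,t,t$.
\end{itemize}
One further cell, the \textbf{top}, is added as level $0$ of the main chain. When a level $i\ge1$ refers to a level $i-1$ or $i-2$ that its chain does not have, the top is meant.

The \emph{nominal degree} of a class $U$ is the degree that its vertices would have if each link of weight $w$ at $U$ contributed exactly $w/|U|$. For $i=N+1,N,\dots,1$ in turn, give each of the classes $X_i,Y_i,X'_i$ that is present two \textbf{up-links} of equal weight. For $X_i$ and $Y_i$ they go to the two classes of $P_{i-1}$. For $X'_i$ they go to the two classes of $P_{i-2}$. Their weight is chosen to make the nominal degree of the class equal to $d'$.

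It remains to specify the top. Let $W$ be the total weight of the up-links ending at $X_0$; the total at $Y_0$ is the same. Take $\nu_0=2/5$. Choose $\mu$ to be the multiple of $5$ that brings the block size closest to $d'/13$. Choose $n$ to bring $\omega_0$ closest to $W/(10-\xi)$, and put $|Y_0|=\lceil14\omega_0/d'\rceil$. Up to rounding, $X_0$ and $X'_0$ have nominal degree $13$ times the block size, and the total link weight at $Y_0$ is $14\omega_0$.

Since $d$ and $N$ are large, every class now has nominal degree $d'\pm\eps^2d$. Every link has an end of size at least $d$, so Lemma \ref{link} provides the links. Each class meets at most $13$ links, and the sizes of linked classes differ by a factor of at most $K^3$.

\paragraph{The formula.}
Let $Q^+$ and $Q^-$ be the ports of level $N/2$ in the two side chains. Define a graph $I$ as follows. It has a vertex for each literal, a vertex $c_j$ adjacent to the literals of the $j$th clause, and a vertex $c'_j$ adjacent to both literals of the $j$th variable. It also has paths $p_0p_1\dots p_m$ and $p'_0p'_1\dots p'_{m'}$ and the edges $p_jc_j$ and $p'_jc'_j$ for $j\ge1$. Its maximum degree is at most $4$. Put
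\[
\theta(p_j)=d_I(p_j),\quad\theta(c_j)=2,\quad\theta(p'_j)=0,\quad\theta(c'_j)=1,\quad\theta(v)=d_I(v)-1\text{ for a literal }v.
\]
Add $I$ and two new vertices $r^+,r^-$, together with the following edges.
\begin{itemize}
\item Join $R_1$ to $\{p_0,r^+\}$, $R_2$ to $\{r^+,r^-\}$, and $R_3$ to $\{p_0,p'_0\}$.
\item Give $r^+$ a further $d-3t$ neighbours in $Q^+$, and $r^-$ a further $d-t$ neighbours in $Q^-$.
\item Give each $v\in V(I)$ neighbours in $Q^+\cup Q^-$ so that it has exactly $d/2-\theta(v)$ neighbours in $Q^+\cup R_1$ and exactly $d/2-d_I(v)+\theta(v)$ in $Q^-\cup R_2\cup R_3$.
\end{itemize}
By the choice of $N$, we can use each vertex of $Q^+\cup Q^-$ at most once. Every vertex in a class now misses between $1$ and $2\eps d$ edges, and every other vertex has degree $d$. Lemma \ref{fill} gives the $d$-regular graph $G$.

\paragraph{Counting neighbours.}
We record four consequences of the chosen sizes.
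\begin{itemize}
\item[(a)] The two up-links of a class $U$ have total weight $(1-O(1/K))d|U|$. Indeed, all other contributions to its nominal degree are $O(d/K)$.
\item[(b)] For $0\le i\le N$, each of the four links between $P_{i+1}$ and $P_i$ has weight $(\gamma_i/2+O(1/K))\omega_i$, where $9<\gamma_i<11$. By (a), we may take $\gamma_i=10$ for $0<i<N$ and $\gamma_N=10.1$. For $i=0$, where $P_1$ is in the main chain, we have $W=(1+\frac1{200}+O(1/K))d|X_1|$, the term $\frac1{200}$ coming from $X'_1$. So we may take $\gamma_0=(10-\xi)/1.005$.
\item[(c)] Let $U$ be $X_i$ or $Y_i$, with $i\le N$. Disregard its own up-links, its links to $P_{i+1}$, and $4\omega_i$ of the weight between $L_i$ and $Y_i$. The remaining link weight at $U$ is $(\xi+O(1/K))\omega_i$ if $i\ge1$, and $(\xi+\gamma_0/200+O(1/K))\omega_0$ if $i=0$. In both cases it is less than $\nu_i\omega_i/5$.
\item[(d)] Every vertex in a block of level $i$ has at least $0.6d$ neighbours in $X_i$. Every vertex of $P_0$ has at least $0.6d$ neighbours through its links to the port $P_1$ of the main chain.
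\end{itemize}

Given a 2-partition $(A,B)$, let $\sigma$ be $1$ on $A$ and $-1$ on $B$. Let $x_i,x'_i,y_i,\ell_i$ be the means of $\sigma$ on $X_i,X'_i,Y_i,L_i$. Put $T_i=(x_i+y_i)/2$ for $i\le N+1$, and let $T_{N+2}$ be the mean of $\sigma$ on the root. With $\omega_{N+1}=t|X_{N+1}|$, define
\[
h(v)=\frac{|U|}{\omega_i}\sum_{u\in N(v)}\sigma(u)\qquad\text{for $v$ in a class $U$ of level $i$.}
\]
Call $v\in U$ \textbf{typical} if, for each link at $U$, the sum of $\sigma$ over the neighbours of $v$ in that link is within $\eps d$ of the value predicted by \eqref{mix}. By \eqref{mix}, all but an $O(\eps)$ fraction of each class is typical.

Suppose that no block is split. For $v\in X_i\cup X'_i$, $i\le N$, let $\Sigma(v)\in\{-3,-1,1,3\}$ be the sum of the signs of its three blocks. By (a)--(c), typical vertices satisfy, for $0\le i\le N$,
\begin{align}
h(v)&=\kappa T_{i-1}+\gamma_iT_{i+1}+\Sigma(v)\pm\nu_i/4 &&(v\in X_i),\label{hX}\\
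h(v)&=\kappa T_{i-1}+\gamma_iT_{i+1}+4\ell_i\pm\nu_i/4 &&(v\in Y_i),\label{hY}\\
h(v)&=\kappa' T_{i-2}+4\ell_i+\nu_i\Sigma(v)+O(\eps) &&(v\in X'_i),\label{hXp}\\
h(v)&=4(x'_i+y_i)+2\xi T_i+O(\eps) &&(v\in L_i),\label{hL}\\
h(v)&=\kappa T_N+4T_{N+2}\pm3/2 &&(v\in P_{N+1}).\label{hP}
\end{align}
Here $\kappa\in[9K,11K]$ and $\kappa'\in[0,K]$ depend on the class. The terms containing them are absent when $i=0$.

\paragraph{From an assignment to a partition.}
Suppose that $\F$ has a satisfying assignment. Let $A$ consist of
\begin{itemize}
\item the side chain containing $Q^+$;
\item all classes $Y_i,L_i,X'_i$ of the main chain, including those of the top;
\item $R_1$, $r^+$, all $p_j$, all $c_j$, and the true literals.
\end{itemize}
Let $B$ be the complement. No class is split, so all vertices of classes are typical, by the degree condition on links. In the main chain every $T_i$ is $0$. By \eqref{hX}--\eqref{hL}, $h$ is negative on $X_i$ and positive on $Y_i\cup X'_i\cup L_i$ for $i\le N$. At level $N+1$, the graph placed on each class outweighs the error $O(\eps d)$. The vertices of blocks have enough neighbours on their side by (d). Each vertex of the main root has exactly $d/2$ neighbours on its side.

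A vertex of a side chain has at least $t$ neighbours in that chain. The sum of $\sigma$ over its other neighbours is $O(\eps d)$, because $T_0=0$. Finally, $r^+$ and $r^-$ have most of their neighbours on their side, and the values of $\theta$ give each vertex of $I$ at least $d/2$ such neighbours. Thus $(A,B)$ is internal.

\paragraph{From a partition to an assignment.}
Let $(A,B)$ be any internal partition. By Lemma \ref{twins}, no block, side root or set $R_j$ is split. We have $h\ge0$ on $A$ and $h\le0$ on $B$. Call level $i$ \textbf{quiet} if $|T_i|\le\tau$, and \textbf{full} if $T_i\ge1-\tau$. A level $i\le N+1$ is full whenever all typical vertices of its port are in $A$. The following claims apply to each chain, and also with $A$ and $B$ exchanged.

\begin{claim}\label{force}
(i) If $i\ge1$ and $T_{i-1}\ge3/K$, then level $i$ is full.

(ii) Let $i\le N+1$, and suppose that $i=0$ or $T_{i-1}\ge-\tau$. If level $i+1$ is full, then so is level $i$. When $i=N+1$, it suffices that $T_{N+2}\ge1/2$.
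\end{claim}

In (i), for $i\le N+1$, the first term of \eqref{hX}, \eqref{hY} or \eqref{hP} is at least $27$, and the other terms add up to at least $-16$. At a vertex of the root, the sum of $\sigma$ over the neighbours is at least $(d-4t)\cdot3/K-4t-2>0$. In (ii), typical vertices of the port have $h\ge9(1-\tau)-5-11/K>0$ if $i\le N$, and $h\ge2-3/2-11/K>0$ if $i=N+1$. This proves the claim.

The next claim is the purpose of the cells.

\begin{claim}\label{key}
Let $i\le N$ and $T_i>\tau$. Suppose that all earlier levels are quiet, including the top if $i>0$. Then $T_i\ge3/K$ or $T_{i+1}\ge3/K$.
\end{claim}

Suppose that both numbers are less than $3/K$. We drop the subscript $i$ and put $u=\gamma_iT_{i+1}$, so that $u\le33/K$. The terms with $\kappa$ and $\kappa'$ are $O(1/K)$. Let $\phi$ be the fraction of triples that have at least two blocks in $A$, and let $\rho=(1+x)/2$ be the fraction of $X$ in $A$. By \eqref{hX}, a typical $v\in X$ with $\Sigma(v)<0$ is in $B$. Hence
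\begin{equation}\label{rho}
\rho\le\phi+O(\eps).
\end{equation}

Since $T>\tau$, more than a $\tau$ fraction of each of $X$ and $Y$ is in $A$. So both classes have a typical vertex in $A$. For the one in $Y$, \eqref{hY} gives $4\ell\ge-\nu/4-O(1/K)$. By \eqref{hXp}, every typical $v\in X'$ with $\Sigma(v)>0$ is then in $A$. Together with \eqref{rho}, this gives $x'\ge x-O(\eps)$. Now \eqref{hL} shows that typical vertices of $L$ have $h\ge8T-O(\eps)>0$. Thus $\ell\ge1-O(\eps)$.

For the typical vertex of $X\cap A$, \eqref{hX} gives $u\ge-3-\nu/4-O(1/K)$. By \eqref{hY}, typical vertices of $Y$ therefore have $h\ge1-\nu/2-O(1/K)>0$. So $y\ge1-O(\eps)$. As $\rho=T+(1-y)/2$, we obtain
\begin{equation}\label{range}
\tau<\rho<4/K.
\end{equation}

By (d), a block in $A$ has at least $d/10$ neighbours in $X\cap A$, which is at least a tenth of its neighbours in $X$. The neighbourhoods of the blocks of one family divide $X$ into equal parts. So at most a fraction $10\rho$ of each family is in $A$. The positions of two blocks in a random triple are related by one or two steps of the walk with matrix $M$ from Lemma \ref{expander}. Hence both blocks are in $A$ with probability at most $100\rho^2+\eps$. Now \eqref{rho} yields $\rho\le300\rho^2+O(\eps)$. This contradicts \eqref{range}, since $K$ is large and $\eps$ is small in terms of $K$. The claim is proved.

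\begin{claim}\label{first}
Under the hypotheses of Claim \ref{key}, level $i$ and all later levels are full. Moreover, $i=0$ if the chain is the main chain, and $i=2$ if it is a side chain.
\end{claim}

We use Claim \ref{force} repeatedly. If $T_i\ge3/K$, then level $i+1$ is full by (i). Otherwise $T_{i+1}\ge3/K$ by Claim \ref{key}. Then level $i+2$ is full by (i), and level $i+1$ is full by (ii). In both cases level $i$ is full by (ii), and the later levels are full by (i). If $i\ge1$ in the main chain, or $i\ge3$ in a side chain, then (ii) makes the quiet level $i-1$ full, which is impossible. This proves the claim.

\begin{claim}\label{clean}
Let $P$ be the port of a full level. If every vertex of a port $P'$ has at least $0.6d$ neighbours through its links to $P$, then $|P'\cap B|\le\eps|P\cap B|$.
\end{claim}

A vertex of $P'\cap B$ has at most $d/2$ neighbours in $A$. So it has at least $d/20$ neighbours in $B$ through one of its two links to $P$. At most a $\tau$ fraction of each class of $P$ is in $B$, so the predicted number is at most $\tau d\le d/40$. Apply \eqref{mix} to the indicator function of $B$ on each of the four links. This gives $|P'\cap B|(d/40)^2\le2\eps^4d^2|P\cap B|$, and the claim follows.

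\medskip
We now show that the top is quiet. Otherwise we may assume that $T_0>\tau$. By Claim \ref{first}, levels $0$ and $1$ of the main chain are full. By (a), (d) and Claim \ref{clean},
\[
|P_0\cap B|\le\eps|P_1\cap B|\le\eps^2|P_0\cap B|,
\]
so $P_0\cup P_1\subseteq A$. Consider in turn the other ports by increasing level, the roots, the blocks, the classes $L_i$, the classes $X'_i$, and finally $r^+$, $r^-$ and $I$. Each vertex has more than $d/2$ neighbours in the sets considered before it. For $L_i$ this holds because $(4+2\xi)/(8+2\xi)>1/2$ and $\eps$ is small. Hence $B=\emptyset$, a contradiction.

By Claim \ref{force}(ii), if level $N$ of a chain is quiet, then $|T_{N+2}|<1/2$. In a side chain $|T_{N+2}|=1$, so some level $i\le N$ is not quiet. Apply Claim \ref{first} to the first such level. After exchanging $A$ and $B$ if necessary, all levels of this side chain are full. Claim \ref{clean} then gives
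\[
|P_{N/2}\cap B|\le\eps^{N/2-2}|P_2|\le\eps^{N/2-2}K^Nd<1.
\]
Thus neither $Q^+$ nor $Q^-$ is split.

In the main chain, Claim \ref{first} shows that levels $0,\dots,N$ are all quiet. So $|T_{N+2}|<1/2$, which means that $R_1$ is on the opposite side from both $R_2$ and $R_3$. Assume that $R_1\subseteq A$. Apply Lemma \ref{twins} to $R_1,R_2$ and to $R_1,R_3$. It gives $p_0,r^+\in A$ and $p'_0,r^-\in B$. Consequently $Q^+\subseteq A$ and $Q^-\subseteq B$.

A vertex $v$ of $I$ therefore has at least $\theta(v)$ neighbours in $V(I)\cap A$ if $v\in A$, and at most $\theta(v)$ if $v\in B$. Starting from $p_0$, all $p_j$ and $c_j$ are in $A$, so every clause has a literal in $A$. Starting from $p'_0$, all $p'_j$ and $c'_j$ are in $B$, so no variable has both literals in $A$. Hence $\F$ is satisfiable. \qed

\subsection{Passing to higher degrees}

\begin{lemma}\label{blow}
Let $a',b'\ge3$, let $D=a'+b'+1$, and let $\Gamma$ be a compact subset of the open interval $(a'/D,(a'+1)/D)$. Fix a sufficiently large $d$ and integers $a,b$ with $a/d\in\Gamma$ and $a+b\in\{d,d+1\}$. Every sufficiently large $(a'+b')$-regular graph $H$ can be transformed in polynomial time into a larger $d$-regular graph that has an $(a,b)$-partition if and only if $H$ has an $(a',b')$-partition.
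\end{lemma}

\pf Write $d+1=Dt+e$ with $t$ even and $0\le e<2D$. Since $d$ is large,
\begin{equation}\label{window}
a't+e\le a<(a'+1)t\qquad\text{and}\qquad b't+e\le b<(b'+1)t.
\end{equation}
Replace each vertex of $H$ by a clique of size $t$, and join the cliques of adjacent vertices. Divide the cliques into groups of $D-1$ or $D-2$, and join $e$ new vertices to each group. Every clique now consists of twins of degree $d$. Each new vertex misses $t+e-1$ or $2t+e-1$ edges. If $d$ is odd, then $e$ is even, and so is the order of the graph. Hence, if $e>0$, Lemma \ref{fill} makes the graph $d$-regular by adding edges between new vertices.

By \eqref{window}, an $(a',b')$-partition of $H$ gives disjoint subgraphs of minimum degree at least $a$ and $b$. Lemma \ref{extend} then gives an $(a,b)$-partition.

Conversely, an $(a,b)$-partition $(A,B)$ splits no clique, by Lemma \ref{twins}. Each side contains a clique, since $2t+e-1<\min(a,b)$. If a clique in $A$ were joined to fewer than $a'$ cliques in $A$, its vertices would have at most $a't-1+e<a$ neighbours in $A$. The same argument applies to $B$. So the cliques define an $(a',b')$-partition of $H$. \qed

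We can now finish the proof of Theorem \ref{main}. Part (i) is Theorem \ref{far}. In part (ii) we have $k_1/(k_1+k_2)\in[1/5,1/2]$. We claim that every $q\in[1/5,1/2]$ lies in the interval of Lemma \ref{blow} for some pair $(a',b')$ covered by Theorem \ref{odd} or Theorem \ref{equal}.

For $q=1/2$, use Theorem \ref{equal}. For $q<1/2$, consider the numbers $q(4k+3)$ modulo $2$. If $q\ne1/4$, they move round the circle in equal non-zero steps of length less than $1$, so infinitely many lie in $(1,2)$. If $q=1/4$, this happens for every odd $k$. Thus there are arbitrarily large $k$ with $2\alpha-1<q(4k+3)<2\alpha$ for some integer $\alpha$. For large $k$ we have $5\le\alpha<k$, and Theorem \ref{odd} applies.

By compactness, $[1/5,1/2]$ is covered by finitely many compact sets, each contained in one of these intervals. Lemma \ref{blow} with $d=k_1+k_2$ now proves (ii) for a suitable $k_0$. Finally, the value of $g$ follows from Theorem \ref{stiebitz}. \qed

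\section{Related 2-partition problems}

We first prove Theorem \ref{internal}. Let $d_0$ be the degree in Theorem \ref{equal}. For every sufficiently large $d$, of either parity, Lemma \ref{blow} applies with $a'=b'=d_0/2$ and $a=b=\lceil d/2\rceil$. This proves \NP-completeness for $d$-regular graphs. Starting from arbitrarily large unsatisfiable formulas, we obtain arbitrarily large $d$-regular graphs with no internal partition. \qed

In particular, the conjecture of Ban and Linial \cite{BL} that every $2k$-regular graph on at least $4k$ vertices has an internal partition fails for all large $k$.

A \textbf{$j$-cut} is a 2-partition in which every vertex has at most $j$ neighbours on the other side. In this language, which is that of \cite{GS}, Theorem \ref{gs} says that deciding the existence of a $j$-cut is \NP-complete for $(2j+2)$-regular graphs. For large $j$ we can locate the transition exactly.

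\begin{corollary}
For every sufficiently large $j$, deciding the existence of a $j$-cut is \NP-complete for $2j$-regular graphs and for $(2j+1)$-regular graphs. On the other hand, every $r$-regular graph with $3\le r\le2j-1$ has a $j$-cut.
\end{corollary}

\pf In a $2j$-regular or $(2j+1)$-regular graph, the $j$-cuts are exactly the internal partitions, so Theorem \ref{internal} applies. For $3\le r\le2j-1$, use Theorem \ref{stiebitz} with $k_1=k_2=\lfloor(r-1)/2\rfloor$. Every vertex then has at most $\lceil(r+1)/2\rceil\le j$ neighbours on the other side. \qed

\end{document}
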